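\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Roots and critical points]
      {The joint distribution of \\ roots and critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the roots of a sequence of polynomials have limiting
distribution $\mu$, and that their critical points have limiting
distribution $\nu$.  Restrictions on such pairs underlie the proof of
Sendov's conjecture in high degree.

We determine exactly which pairs of compactly supported measures occur:
they are those whose Cauchy transforms satisfy $C_\mu(C_\mu-C_\nu)=0$
almost everywhere.  The answer is the same for derivatives of any order
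$o(n)$.  We then characterize the measures $\mu$ that force $\nu=\mu$,
show that Sendov's bound fails for one-to-one pairings, find the sharp
asymptotic number of critical points forced by a given number of roots
in a disk, and prove that $o(n)$ differentiations almost surely preserve
the distribution of independent random roots with any common law.
\end{abstract}

\maketitle

\section{Introduction}\label{section1}

Sendov's conjecture of 1958 states that if all roots of a polynomial
lie in the closed unit disk, then every root has a critical point at
distance at most~1.  Miller \cite{Miller} exposed an obstacle to
variational proofs by constructing unexpected local extrema, each with a
critical point of high order.  The conjecture was proved for large
degrees by Tao \cite{Tao-1}, and for all degrees by Mazur \cite{Mazur}
(see also \cite{Tao-2}).  Schmeisser's stronger conjecture has since
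been proved by Zhang \cite{Zhang}.  Each of these theorems excludes some
configurations of roots and critical points.  We ask which
configurations actually occur when the degree is large.

Let $S(n)$ denote the polynomials of degree $n$ whose roots lie in the
closed unit disk.  If $P$ has roots $z_1,\dots,z_n$, put
$\mu_P=\frac1n\sum\delta_{z_i}$.  Write $\mu_n\to\mu$ if
$\int\phi\,d\mu_n\to\int\phi\,d\mu$ for all continuous $\phi$ of compact
support.  The \emph{Cauchy transform} of a finite measure is the locally
integrable function
\[
   C_\mu(z)=\int\frac{d\mu(w)}{z-w}.
\]

Fix integers $r=r_n$ with $1\le r_n<n$ and $r_n/n\to0$; the main case is
$r=1$.  Call a pair $(\mu,\nu)$ of probability measures
\emph{attainable} if there are polynomials $P_n$ of degree $n$ with
$\mu_{P_n}\to\mu$ and $\mu_{P_n^{(r)}}\to\nu$.  Call $\mu$ \emph{rigid}
if $\mu_{P_n}\to\mu$ always implies $\mu_{P_n^{(r)}}\to\mu$.  The
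polynomials $z^n-1$ show that arc length on the unit circle is not
rigid.

For $r=1$, restrictions on attainable pairs were found by Bergkvist and
Rullg{\aa}rd \cite{BR}, and they are the starting point of Tao's argument
\cite{Tao-1}.  Totik \cite{Totik-2} showed that $\nu=\mu$ when the
support of $\mu$ has connected complement, and investigated the
disconnected case.  Our main result is the complete answer.

\begin{theorem}\label{theorem1}
A pair $(\mu,\nu)$ of compactly supported probability measures is
attainable if and only if
\[
   C_\mu\,(C_\mu-C_\nu)=0 \quad\text{almost everywhere.}
\]
If moreover $\mu$ is supported in the closed unit disk, then the
polynomials can be chosen in $S(n)$.
\end{theorem}

\noindent In other words, the field of the roots must agree with the
field of the critical points wherever it is not zero, and there is no
other restriction.  Necessity for $r=1$ is essentially contained in the
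works just cited.  Sufficiency is, to our knowledge, new.  As in
Miller's examples, the polynomials we construct have critical points of
high order.

We draw four consequences.  First, we identify the rigid measures.

\begin{theorem}\label{theorem2}
A compactly supported probability measure $\mu$ fails to be rigid if and
only if there is a simply connected domain $D$ such that $C_\mu=0$ on
$D$ and $\mu\ge\epsilon\omega$, where $\epsilon>0$ and $\omega$ is the
harmonic measure of $D$ at some point of $D$.
\end{theorem}

Second, Sendov's bound relies on allowing many roots to share a critical
point.

\begin{theorem}\label{theorem3}
For every sufficiently large $n$ there is a $P\in S(n)$ such that,
however its critical points are paired with distinct roots, more than
$0.08n$ of the pairs are more than $1.02$ apart.
\end{theorem}

Third, we consider polynomials of which only some roots are known.  The
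problem of locating critical points when $k$ roots lie in a disk goes
back to Kakeya \cite{Kakeya}; see \cite{Marden, Richards, Bakic}.  Totik
\cite{Totik-1} proved that if all but $o(n)$ roots lie in a convex set,
then all but $o(n)$ critical points lie near it, and he obtained a
quantitative form when the proportion of outside roots is small
\cite{Totik-3}.  We treat every proportion.  For $0\le\sigma<1$ and
$R>1$, define
\[
   p_R(t)=\frac{R^2-1}{|R-e^{it}|^2}
   \quad\text{and}\quad
   \kappa(\sigma,R)=\sigma+\frac1{4\pi}\int_{-\pi}^{\pi}
        \bigl[(1-\sigma)p_R(t)-1\bigr]^+dt.
\]

\begin{theorem}\label{theorem4}
Let $P$ have degree $n$.  The following hold with error terms that are
uniform in $P$.
\begin{enumerate}[\rm (1)]
\item Let $K$ be compact and convex, and let $V\supset K$ be open.  If
$P$ has $l$ roots outside $K$, then $P^{(r)}$ has at most $2l+o(n)$
roots outside $V$.
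\item If $P^{(r)}$ has at most $\sigma n$ roots in $|z|<R$, then $P$ has
at most $\kappa(\sigma,R)n+o(n)$ roots in $|z|\le1$.
\end{enumerate}
The constant $2$ is best possible, and so is $\kappa(\sigma,R)$ for every
$\sigma$ and $R$.
\end{theorem}

\noindent For example, $\kappa(0,R)=\pi^{-1}\arcsin(1/R)$.  Also
$\kappa(\sigma,R)=\sigma$ exactly when $\sigma R\ge2-\sigma$.

Finally, we obtain a theorem on random polynomials.

\begin{theorem}\label{theorem5}
Let $X_1,X_2,\dots$ be independent, with an arbitrary common law $\mu$
on $\C$, and let $P_n(z)=\prod_{i\le n}(z-X_i)$.  Then
$\mu_{P_n^{(r)}}\to\mu$ almost surely.
\end{theorem}

\noindent For $r=1$ this is due to Kabluchko \cite{Kabluchko} (in
probability) and to Angst, Malicet and Poly \cite{AMP}.  Michelen and Vu
\cite{MV} obtained convergence in probability for slowly growing $r$, and
Angst, Nguyen and Poly \cite{ANP} reached $r=o(n/\log n)$ for a large
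class of laws.  We know of no earlier proof for all laws and all
$r=o(n)$.

These results are asymptotic, and most of them are insensitive to $o(n)$
of the roots.  In particular, they do not classify Miller's local
extrema in a fixed degree.

Section~\ref{section2} lists three properties of a pair of measures, and
section~\ref{section3} relates them.  We prove Theorem~\ref{theorem1} in
section~\ref{section4} and Theorem~\ref{theorem4} in
section~\ref{section5}.  The remaining theorems are proved in
section~\ref{section6}.

\section{Properties}\label{section2}

The first property is the condition in Theorem~\ref{theorem1}.
\begin{enumerate}[\bf A:]
   \item \label{A} At almost every point, $C_\mu=0$ or $C_\mu=C_\nu$.
\end{enumerate}

For compactly supported $\lambda$, define
$U_\lambda(z)=\int\log|z-w|\,d\lambda(w)$.  This is subharmonic, and
$2\partial U_\lambda=C_\lambda$.  Property~\ref{A} thus concerns the
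gradients of two subharmonic functions.  The other two properties concern
the functions themselves.  Let $u$ be subharmonic on $\C$, and let $v$ be
subharmonic on $\C$ or identically $-\infty$.
\begin{enumerate}[\bf A:]
   \setcounter{enumi}{1}
   \item \label{B} We have $v\le u$ everywhere.
   \item \label{C} The set $G=\{v<u\}$ is open, and $u$ is locally
         constant on $G$.
\end{enumerate}

We will use the following standard facts.
\begin{enumerate}[(F1)]
\item A sequence of subharmonic functions on $\C$ that is locally
uniformly bounded above either tends to $-\infty$ locally uniformly, or
has a subsequence $u_n$ converging in $L^1_\loc$ to a subharmonic
function $u$.  In the second case $\limsup\max_E u_n\le\max_E u$ for
compact $E$ \cite[Theorem~4.1.9]{Hormander}.  An equality or inequality
between subharmonic functions that holds almost everywhere holds
everywhere.

\item Subharmonic functions lie in $W^{1,1}_\loc$.  The gradients of two
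functions in $W^{1,1}_\loc$ agree almost everywhere on the set where the
functions agree \cite[Section~7.4]{GT}.  A locally bounded subharmonic
function $a$ lies in $W^{1,2}_\loc$, and
$\int\nabla\phi\cdot\nabla a\le0$ for all nonnegative $\phi\in W^{1,2}$
of compact support.

\item If probability measures $\lambda_n$ converge to $\lambda$, then
$C_{\lambda_n}\to C_\lambda$ as distributions.  If their supports lie in
one compact set, then $U_{\lambda_n}\to U_\lambda$ in $L^1_\loc$.  The
potentials of all probability measures on a given compact set are bounded
in $L^2_\loc$.

\item Let $D\ne\C$ be a simply connected domain, with Green function $g$
and harmonic measure $\omega$ at $z_0\in D$.  Then $g(z)\to0$ as $z$
leaves the compact subsets of $D$.  Extended by zero, $g$ satisfies
$\Delta g=2\pi(\omega-\delta_{z_0})$.  By Beurling's projection theorem,
there is a constant $C$ such that every disk of radius $\rho$ has
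$\omega$-measure at most $C\rho^{1/2}$ \cite[Section~III.9]{GM}.
\end{enumerate}

Suppose that $2\partial u=C_\mu$, and that $2\partial v=C_\nu$ unless
$v\equiv-\infty$.  Then properties~\ref{B} and~\ref{C} imply
property~\ref{A}.  Indeed, $C_\mu=0$ almost everywhere on $G$, and
$C_\mu=C_\nu$ almost everywhere off $G$ by (F2).

\section{Preliminary calculations}\label{section3}

We begin with the converse implication.  The energy argument in its proof
is a variant of the usual proof of the domination principle.

\begin{lemma}\label{lemma6}
Let $\mu$ and $\nu$ be compactly supported probability measures with
property~\ref{A}, and let $K$ be the convex hull of $\supp\mu$.  Then
$u=U_\mu$ and $v=U_\nu$ have properties~\ref{B} and~\ref{C}.  Both $G$
and $\supp\nu$ are contained in $K$.
\end{lemma}

\begin{proof}
If $z\notin K$, then the numbers $1/(z-w)$ with $w\in K$ lie in an open
half-plane bounded by a line through $0$, so $C_\mu(z)\ne0$.  Hence
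$\nabla u=\nabla v$ almost everywhere on the connected set
$\C\setminus K$.  Since $u-v\to0$ at infinity, we have $u=v$ there.  This
proves the last assertion.

We next show that
\begin{equation}\label{3.1}
   \nabla u=0 \quad\text{almost everywhere on } \{u\ne v\}.
\end{equation}
Fix a real number $t$, and put
\[
   a=\max(u,t),\qquad b=\max(v,t-1),\qquad F=\min(|a-b|,1).
\]
Then $F$ is a bounded function in $W^{1,2}$ with compact support.  At
almost every point where $\nabla a\ne0$, we have $u>t$ and, by
property~\ref{A}, $\nabla v=\nabla u$.  At such a point, either $v>t-1$
and $\nabla(a-b)=0$, or $v\le t-1$ and $F=1$.  Thus $\nabla F=0$ almost
everywhere on $\{\nabla a\ne0\}$.  Applying (F2) to $\phi=(a-t)F$ gives
\[
   \int F\,|\nabla a|^2=\int\nabla\phi\cdot\nabla a\le0.
\]
Therefore $a=b$, and hence $u=v$, at almost every point where $u>t$ and
$\nabla u\ne0$.  Letting $t\to-\infty$ proves \eqref{3.1}.

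Now put $b=\max(v,t)$ instead, and let $\phi=(b-a)^+$.  Where $\phi>0$ we
have $v>u$, so $\nabla a=0$ almost everywhere on that set by \eqref{3.1}.
Hence
\[
   \int|\nabla\phi|^2=\int\nabla\phi\cdot\nabla b\le0,
\]
and so $\phi=0$.  Letting $t\to-\infty$ gives property~\ref{B}.

Finally, let $z_0\in G$ and choose $t$ with $v(z_0)<t<u(z_0)$.  By upper
semicontinuity, $v<t$ on a disk about $z_0$.  By \eqref{3.1}, the
function $\max(u,t)$ has zero gradient on this disk, so it equals
$u(z_0)$ there.  Thus $u=u(z_0)>v$ on the disk, which is
property~\ref{C}.
\end{proof}

The next lemma shows what a nonempty set $G$ implies about the roots.

\begin{lemma}\label{lemma7}
Suppose that $u$ and $v$ have properties~\ref{B} and~\ref{C}, that
$\Delta u=2\pi\mu\ne0$, and that $D$ is a component of $G$.  Then $D$ is
simply connected and $D\ne\C$.  If $\omega$ is the harmonic measure of
$D$ at a point $z_0\in D$, then $\mu\ge\epsilon\omega$ for some
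$\epsilon>0$.
\end{lemma}

\begin{proof}
Since $\mu\ne0$, the gradient of $u$ does not vanish almost everywhere.
Hence $D\ne\C$ and $v\not\equiv-\infty$.  Let $c$ be the value of $u$ on
$D$, and let $\gamma$ be a Jordan curve in $D$.  The maximum principle
gives $v<c$ and $u\le c$ inside $\gamma$.  Since $u=c$ near $\gamma$, it
also gives $u\equiv c$ there.  Thus the inside of $\gamma$ lies in $D$,
so $D$ is simply connected.

Let $g$ be as in (F4).  The function $c-v$ is positive and superharmonic
on $D$, so it has a positive minimum $\epsilon$ on the compact set
$\{g\ge1\}$.  The minimum principle on $\{0<g<1\}$ then gives
$c-v\ge\epsilon\min(g,1)$ throughout $D$.  Therefore
\[
   \tilde v=u-\epsilon\min(g,1)
   \quad\text{satisfies}\quad v\le\tilde v\le u \text{ on } \C.
\]
The function $\tilde v$ is subharmonic in $D$ and outside $\overline D$.
A point of $\partial D$ is not in $G$, so $v=\tilde v=u$ at that point.
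There $\tilde v$ inherits upper semicontinuity from $u$ and the sub-mean
inequality from $v$.  Hence $\tilde v$ is subharmonic on $\C$.  On the
neighborhood $\{g<1\}$ of $\partial D$ we have
$\Delta\tilde v=2\pi(\mu-\epsilon\omega)$, so $\mu\ge\epsilon\omega$.
\end{proof}

\section{Proof of Theorem~\ref{theorem1}}\label{section4}

We first prove necessity.  For later use, we allow roots to escape to
infinity.

\begin{proposition}\label{prop8}
Let $P_n$ have degree $n$, and suppose that $\mu_{P_n}\to\mu$ and
$\mu_{P_n^{(r)}}\to\nu$ along some sequence of degrees.  Normalize so
that $\max_{|z|\le1}|P_n|=1$.  Then along a subsequence,
\[
   u_n=\frac1n\log|P_n| \quad\text{and}\quad
   v_n=\frac1n\log\bigl|P_n^{(r)}/r!\bigr|
\]
converge almost everywhere to functions $u$ and $v$ with
properties~\ref{B} and~\ref{C}.  We have $2\partial u=C_\mu$, and
$2\partial v=C_\nu$ unless $v\equiv-\infty$.  In particular,
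property~\ref{A} holds.
\end{proposition}

\begin{proof}
The maximum principle gives $u_n(z)\le\log^+|z|$.  For every $\rho>0$,
Cauchy's estimate gives
\begin{equation}\label{4.1}
   v_n(z)\le\max_{|\zeta-z|\le\rho}u_n(\zeta)-\frac rn\log\rho.
\end{equation}
By (F1) we may pass to a subsequence along which $u_n\to u$ in $L^1_\loc$
and almost everywhere.  We may also assume that either the same holds for
$v_n\to v$, or $v_n\to-\infty$ locally uniformly.  The formulas for
$\partial u$ and $\partial v$ follow from (F3).  Letting $n\to\infty$ and
then $\rho\to0$ in \eqref{4.1} gives property~\ref{B}.

Let $z_0\in G$.  Choose $t$ with $v(z_0)<t<u(z_0)$, and a disk $E$ with
center $z_0$ and radius $\rho\le1$ such that $v<t$ on $\overline E$.  By
(F1), we have $v_n\le t$ on $E$ for large $n$.  Let $T_n$ be the Taylor
polynomial of $P_n$ at $z_0$ through degree $r-1$.  The integral form of
the remainder gives $|P_n-T_n|\le e^{nt}$ on $E$.  Hence the function
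\[
   \tau_n=\max\Bigl(\frac1n\log|T_n|,\,t\Bigr)
\]
differs from $\max(u_n,t)$ by at most $(\log2)/n$ on $E$, and so
$\tau_n\to\max(u,t)$ in $L^1(E)$.

On the other hand, $T_n$ either vanishes identically or has fewer than
$r$ roots.  The area integral of $1/|z-w|$ over $E$ is at most $2\pi$ for
each $w$, so
\[
   \int_E|\nabla\tau_n|\le2\pi r/n\to0.
\]
Thus $\max(u,t)$ is constant on $E$.  It follows that $u=u(z_0)>v$ on
$E$, which is property~\ref{C}.
\end{proof}

For sufficiency, we start from a polynomial with a few roots of high
multiplicity.  We add a polynomial of lower degree that raises its values
at some of those roots, while keeping them as critical points of high
order.  The tool is Hermite's interpolation integral
\cite[Chapter~III]{Walsh}.

\begin{proposition}\label{prop9}
Let $\Omega$ be a bounded open set with smooth boundary $\Gamma$, and let
$h$ be real and locally constant on a neighborhood of $\overline\Omega$.
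Let $\lambda$ be a probability measure with finite support disjoint from
$\Gamma$, and suppose that $U_\lambda>h$ on $\Gamma$.  Define
\[
   \tilde u=\max(U_\lambda,h) \text{ on } \Omega
   \quad\text{and}\quad
   \tilde u=U_\lambda \text{ off } \Omega.
\]
Then there are monic polynomials $P_n$ of degree $n$ such that
\begin{enumerate}[\rm (1)]
\item every neighborhood of $\overline\Omega\cup\supp\lambda$ contains
      all roots of $P_n$ for large $n$,
\item $U_{\mu_{P_n}}\to\tilde u$ in $L^1_\loc$, and
\item $\mu_{P_n^{(r)}}\to\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\lambda=\sum_{j=1}^L q_j\delta_{w_j}$ with $q_j>0$, and choose
nonnegative integers $n_j$ with sum $n$ and $n_j/n\to q_j$.  Put
$B_n(z)=\prod(z-w_j)^{n_j}$.  With $\Gamma$ oriented as the boundary of
$\Omega$, define
\[
   P_n(z)=B_n(z)+\frac1{2\pi i}\int_\Gamma
      \frac{e^{nh(\zeta)}}{B_n(\zeta)}\,
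      \frac{B_n(\zeta)-B_n(z)}{\zeta-z}\,d\zeta.
\]
The integral is a polynomial in $z$ of degree less than $n$, so $P_n$ is
monic of degree $n$.  For $z\notin\Gamma$, Cauchy's formula gives
\begin{equation}\label{4.2}
   P_n(z)=B_n(z)\bigl(1-\eta_n(z)\bigr)+
   \begin{cases} e^{nh(z)} &\text{if } z\in\Omega,\\
                 0 &\text{if } z\notin\overline\Omega,
   \end{cases}
\end{equation}
where
\[
   \eta_n(z)=\frac1{2\pi i}\int_\Gamma
      \frac{e^{nh(\zeta)}\,d\zeta}{B_n(\zeta)(\zeta-z)}
\]
is analytic off $\Gamma$.  On $\Gamma$, the functions $\frac1n\log|B_n|$
converge uniformly to $U_\lambda>h$.  Hence $\eta_n\to0$ uniformly
outside each neighborhood of $\Gamma$, and part 1 follows from
\eqref{4.2}.

Equation \eqref{4.2} also shows that $\frac1n\log|P_n(z)|\to\tilde u(z)$
unless $z\in\Gamma\cup\supp\lambda$, or $z\in\Omega$ and
$U_\lambda(z)=h(z)$.  These exceptions form a set of zero area, because
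$U_\lambda$ is real-analytic off $\supp\lambda$ and nowhere locally
constant.  The $L^2_\loc$ bound in (F3) now gives part 2.

Finally, \eqref{4.2} shows that near $w_j$ the polynomial $P_n$ is a
constant plus a function vanishing to order at least $n_j$.  Thus
$P_n^{(r)}$ vanishes to order at least $n_j-r$ at $w_j$.  This accounts
for all but $o(n)$ of its roots and proves part 3.
\end{proof}

It remains to approximate a general pair by pairs of this special kind.

\begin{proof}[Proof of Theorem~\ref{theorem1}]
Proposition~\ref{prop8} gives necessity.  Suppose that property~\ref{A}
holds, and let $u$, $v$, $G$ and $K$ be as in Lemma~\ref{lemma6}.  Fix
$\delta>0$, and let $\|f\|$ be the area integral of $|f|$ over
$|z|<1/\delta$.  We will find $P_n$ such that for all large $n$,
\begin{equation}\label{4.3}
   \|U_{\mu_{P_n}}-u\|<\delta
   \quad\text{and}\quad
   \|U_{\mu_{P_n^{(r)}}}-v\|<\delta,
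\end{equation}
and all roots of $P_n$ are within $\delta$ of $K$.

Let $\nu_1$ be the convolution of $\nu$ with a smooth radial probability
density of small support.  Then $v_1=U_{\nu_1}$ is smooth and $v_1\ge v$.
We may assume that $\|v_1-v\|<\delta/4$ and that $\supp\nu_1$ is within
$\delta/2$ of $K$.

Put $f=(u-v_1)^+$.  This function is nonnegative, upper semicontinuous
and zero off $G$.  By property~\ref{C}, it is continuous on $G$ and
smooth where it is positive.  Hence $f$ is continuous with compact
support.  By Sard's theorem it has a regular value $\epsilon>0$ with
$\|2\epsilon\|<\delta/4$.  The set $\Omega=\{f>\epsilon\}$, which may be
empty, has smooth boundary $\Gamma$, and $\overline\Omega\subset G$.  The
function $h=u-2\epsilon$ is locally constant on $G$, and
\begin{equation}\label{4.4}
   v_1=h+\epsilon \text{ on } \Gamma
   \quad\text{and}\quad
   v_1>h \text{ off } \Omega.
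\end{equation}

We next make $\nu_1$ discrete.  Remove its mass in a thin neighborhood of
$\Gamma$ and renormalize.  Since $\nu_1$ has bounded density and $\Gamma$
has zero area, this changes the potential by an arbitrarily small amount,
uniformly on any given bounded set.  Approximate the new measure by
probability measures carried by finite subsets of its support.  Their
potentials converge uniformly on $\Gamma$ and in $L^1_\loc$.  We thus
obtain a finitely supported probability measure $\lambda$ on
$\supp\nu_1\setminus\Gamma$ with $U_\lambda>h$ on $\Gamma$ and
$\|U_\lambda-v_1\|<\delta/4$.

Apply Proposition~\ref{prop9}.  By \eqref{4.4} and property~\ref{B},
\[
   |\tilde u-\max(v_1,h)|\le|U_\lambda-v_1|
   \quad\text{and}\quad
   |\max(v_1,h)-u|\le2\epsilon+(v_1-v)
\]
almost everywhere.  Therefore $\|\tilde u-u\|<3\delta/4$ and
$\|U_\lambda-v\|<\delta/2$.  For large $n$, the roots of $P_n$ are within
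$\delta$ of $K$, and by the Gauss--Lucas theorem so are those of
$P_n^{(r)}$.  Thus \eqref{4.3} follows from Proposition~\ref{prop9} and
(F3).

Now let $\delta=\delta_n$ tend to zero slowly enough that \eqref{4.3} and
the condition on the roots hold for all large $n$.  Taking Laplacians
shows that $(\mu,\nu)$ is attainable.  If $K$ lies in the closed unit
disk, then $P_n((1+\delta_n)z)$ belongs to $S(n)$ and has the same
limiting measures.
\end{proof}

\section{Calculations}\label{section5}

In this section we prove Theorem~\ref{theorem4}.  Let $K$ be compact and
convex, let $K_\rho$ be its closed $\rho$-neighborhood, and let
$\gamma_\rho$ be the boundary of $K_\rho$.  By the coarea formula, a set
of zero area meets almost every $\gamma_\rho$ in a set of zero length.
Likewise, for a finite measure $\lambda$ and almost every $\rho$, the
function $\int|z-w|^{-1}d\lambda(w)$ is integrable on $\gamma_\rho$ and
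$\lambda(\gamma_\rho)=0$.  Fubini's theorem then gives
\begin{equation}\label{5.1}
   \lambda(K_\rho)=\frac1{2\pi}\int_{\gamma_\rho}\Im[C_\lambda(z)\,dz].
\end{equation}
Consequently, property~\ref{A} implies that for almost every $\rho$,
\begin{equation}\label{5.2}
   \mu(K_\rho)\le\frac1{2\pi}\int_{\gamma_\rho}
        \bigl(\Im[C_\nu(z)\,dz]\bigr)^+.
\end{equation}

To prove the upper bounds, it suffices to consider a sequence of
polynomials with $\mu_{P_n}\to\mu$ and $\mu_{P_n^{(r)}}\to\nu$.  The
limits have mass at most 1, and they have property~\ref{A} by
Proposition~\ref{prop8}.

\begin{proof}[Proof of part 1]
The form $\Im[dz/(z-w)]$ is the differential of $\arg(z-w)$.  By
convexity, its positive part has integral $2\pi$ over $\gamma_\rho$ if
$w$ is inside $K_\rho$, and at most $\pi$ if $w$ is outside.  Hence
\eqref{5.2} gives
$\mu(K_\rho)\le\nu(K_\rho)+\frac12(1-\nu(K_\rho))$.  Letting $\rho\to0$,
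we obtain
\[
   1-\nu(K)\le2\bigl(1-\mu(K)\bigr).
\]
Since $\limsup\mu_{P_n}(K)\le\mu(K)$ and
$\liminf\mu_{P_n^{(r)}}(V)\ge\nu(K)$, part 1 follows.
\end{proof}

\begin{proof}[Proof of part 2]
Here $\nu(\{|w|<R\})\le\sigma$.  Apply \eqref{5.2} on a circle
$z=\rho e^{it}$ with $1<\rho<R$, and let $\sigma_1=\nu(\{|w|<\rho\})$.
Since $x^+=x+(-x)^+$, equations \eqref{5.1} and \eqref{5.2} give
\[
   \mu(\{|z|\le1\})\le\sigma_1+\frac1{2\pi}\int_{-\pi}^\pi
       \bigl(-\Re[zC_\nu(z)]\bigr)^+dt.
\]
Place any missing mass of $\nu$ at infinity, and set $p_\infty=1$.  The
identity
\begin{equation}\label{5.3}
   2\,\Re\Bigl[\frac z{z-w}\Bigr]=1+\frac{|z|^2-|w|^2}{|z-w|^2}
\end{equation}
shows that
\[
   -2\,\Re[zC_\nu(z)]\le\int_{|w|>\rho}p_{|w|/\rho}(t-\arg w)\,d\nu(w)-1.
\]

Split $\nu$ on $|w|>\rho$ into a part of mass $1-\sigma$ carried by
$|w|\ge R$ and a remainder of mass $\sigma-\sigma_1$.  Each Poisson
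kernel has mean 1, so the remainder adds at most $(\sigma-\sigma_1)/2$ to
our bound.  For $|w|\ge R$, the semigroup property of the Poisson kernel
expresses $p_{|w|/\rho}$ as an average of translates of $p_{R/\rho}$.
Since $x^+$ is convex, Jensen's inequality yields
\[
   \mu(\{|z|\le1\})\le\sigma_1+\frac{\sigma-\sigma_1}2
      +\frac1{4\pi}\int_{-\pi}^\pi\bigl[(1-\sigma)p_{R/\rho}-1\bigr]^+dt
   \le\kappa(\sigma,R/\rho).
\]
Letting $\rho\to1$ proves part 2.
\end{proof}

\begin{proof}[Proof of sharpness]
Suppose first that $\sigma=0$.  By \eqref{5.3}, the number
$2\pi\kappa(0,R)$ is the total decrease of $\arg(z-R)$ around the unit
circle, which is $2\arcsin(1/R)$.  The polynomial
$(z-R)^n-(R^2-1)^{n/2}$ has all its critical points at $R$.  Its roots
are equally spaced on a circle orthogonal to the unit circle, and
$\kappa(0,R)n+O(1)$ of them lie in the unit disk.  This proves sharpness
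for $\sigma=0$.  Letting $R\to1$, it also shows that the constant 2 in
part 1 cannot be lowered.

Now let $\sigma>0$.  Put $s=1/R$ and $\zeta=s+i\sqrt{1-s^2}$, and define
\[
   \nu=(1-\sigma)\delta_R+\frac\sigma2(\delta_\zeta+\delta_{\bar\zeta})
   \quad\text{and}\quad
   x_0=(1-\sigma)s+\frac\sigma2(R+s).
\]
We will find $\mu$ with property~\ref{A} and
$\mu(\{|z|\le1\})=\kappa(\sigma,R)$.  Direct calculation shows that
$(1-\sigma)p_R(t)>1$ exactly when $\cos t>x_0$, and that
\[
   C_\nu(z)=\frac{z^2-2x_0z+1}{(z-R)(z^2-2sz+1)}.
\]
If $x_0\ge1$, then $\kappa(\sigma,R)=\sigma$ and we take $\mu=\nu$.

Otherwise, write $x_0=\cos t_0$ with $0<t_0<\pi$.  The only critical
points of $v=U_\nu$ are $e^{\pm it_0}$, and $v$ has the same value $c$ at
both.  Components of sublevel sets can merge only at critical points, so
$\{v<c\}$ has three components, containing $R$, $\zeta$ and $\bar\zeta$
respectively.  Let $\Omega$ be the one containing $R$.

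On the unit circle, with $x=\cos t$, we have
\[
   v=\frac{1-\sigma}2\log(R^2+1-2Rx)+\frac\sigma2\log|2x-2s|.
\]
This decreases on $[-1,s)$, increases on $(s,x_0]$ and decreases on
$[x_0,1]$.  Also $v$ decreases along the real interval $[1,R)$, where
$C_\nu<0$.  Thus the arc $|t|<t_0$ lies in $\Omega$.  Every other point
of the circle at which $v<c$ is joined to $\zeta$ or $\bar\zeta$ within
$\{v<c\}$, and so is not in $\Omega$.

Define $u=c$ on $\Omega$ and $u=v$ elsewhere.  This function is
subharmonic and equals $v$ near infinity, so $u=U_\mu$ for a compactly
supported probability measure $\mu$.  Properties~\ref{B} and~\ref{C}
hold, and hence so does property~\ref{A}.  Apply \eqref{5.1} to $\mu$ and
$\nu$ on circles whose radii decrease to 1.  Since $C_\nu$ is bounded on
$\Omega$ near the unit circle, dominated convergence and \eqref{5.3} give
\begin{align*}
   \mu(\{|z|\le1\})
   &=\sigma-\frac1{2\pi}\int_{-t_0}^{t_0}\Re[e^{it}C_\nu(e^{it})]\,dt\\
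   &=\sigma+\frac1{4\pi}\int_{-t_0}^{t_0}\bigl((1-\sigma)p_R(t)-1\bigr)\,dt
    =\kappa(\sigma,R).
\end{align*}

To finish, carry out this construction with parameters
$0<\sigma'<\sigma$ and $R'>R$.  Let $P_n$ be given by
Theorem~\ref{theorem1}, and choose $\rho$ with $1<\rho<R'/R$.  For large
$n$, the polynomial $P_n(\rho z)$ satisfies the hypothesis of part 2 and
has at least $\kappa(\sigma',R')n-o(n)$ roots in the unit disk.  Since
$\kappa$ is continuous, this completes the proof of
Theorem~\ref{theorem4}.
\end{proof}

\section{Proofs of Theorems~\ref{theorem2}, \ref{theorem3}
and~\ref{theorem5}}\label{section6}

\begin{proof}[Proof of Theorem~\ref{theorem2}]
If $\mu$ is not rigid, then some sequence has $\mu_{P_n}\to\mu$ and
$\mu_{P_n^{(r)}}\to\nu\ne\mu$ along a subsequence.  The functions $u$ and
$v$ of Proposition~\ref{prop8} are then different, so $G$ is not empty.
Lemma~\ref{lemma7} supplies the domain $D$.  This half of the proof does
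not use compactness of the support.

Conversely, suppose that $D$ exists, with harmonic measure $\omega$ and
Green function $g$ at $z_0$.  It is bounded, since $C_\mu\ne0$ outside
the convex hull of $\supp\mu$.  The probability measure
$\nu=\mu-\epsilon\omega+\epsilon\delta_{z_0}$ differs from $\mu$, and
$U_\nu=U_\mu-\epsilon g$ by (F4).  Hence $C_\nu=C_\mu$ almost everywhere
off $D$, while $C_\mu=0$ on $D$.  By Theorem~\ref{theorem1}, the pair
$(\mu,\nu)$ is attainable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem3}]
Let $\mu$ be normalized arc length on the unit circle.  Let $\nu$ be the
harmonic measure at $0$ of the unit disk slit along $J=[-1,-1/25]$.  For
$|z|>1$ we have $C_\nu=1/z=C_\mu$, and for $|z|<1$ we have $C_\mu=0$.
Thus Theorem~\ref{theorem1} gives $P_n\in S(n)$ with $\mu_{P_n}\to\mu$
and $\mu_{P_n'}\to\nu$.  Mapping the slit disk to a slit plane by
$z/(1-z)^2$ shows that
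\[
   \nu(\C\setminus J)=\frac4\pi\arctan\frac15<0.252.
\]

If $|t|\le\pi/3$ and $-x\in J$, then
$|e^{it}+x|^2\ge1+x+x^2\ge1.0416>1.02^2$.  Hence the arc $|t|\le\pi/3$
has a neighborhood $V$ whose distance from $J$ exceeds $1.02$.  At least
$n/3-o(n)$ roots of $P_n$ lie in $V$, but for large $n$ at most $0.252n$
critical points lie within $1.02$ of $V$.  Only one root is left
unpaired, and $1/3-0.252>0.08$.
\end{proof}

The last proof uses a small-ball estimate for elementary symmetric
functions, as do \cite{MV} and \cite{ANP}.  The new point is that such an
estimate is needed only when $\mu$ is not rigid, and in that case
Lemma~\ref{lemma7} provides the regularity it requires.

\begin{proof}[Proof of Theorem~\ref{theorem5}]
By the law of large numbers, $\mu_{P_n}\to\mu$ almost surely.  If $\mu$
is rigid, we are done.  Otherwise, the first half of the proof of
Theorem~\ref{theorem2} shows that $\mu$ dominates a positive multiple of
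the harmonic measure of a simply connected domain.  Restricting that
measure to a large disk and using (F4), we find $\epsilon>0$ and a
compactly supported probability measure $\lambda$ with
\[
   \mu\ge\epsilon\lambda
   \quad\text{and}\quad
   \sup_y\int|x-y|^{-1/4}\,d\lambda(x)<\infty.
\]

Fix a point $z$ that is not an atom of $\mu$, and let $L$ be the maximum
of $|z-x|$ on $\supp\lambda$.  For $x\in\supp\lambda$, the quantity
$|(z-x)^{-1}-y|$ is at least $1/(2L)$ if $|y|\le1/(2L)$, and at least
$|x-z+1/y|/(2L^2)$ otherwise.  Thus there is a constant $M$ such that,
when $X$ has law $\lambda$, the variable $Y=1/(z-X)$ satisfies
\begin{equation}\label{6.1}
   \mathbb E\,|Y-y|^{-1/4}\le M \quad\text{for all } y\in\C.
\end{equation}

Let $f$ be a polynomial in $j$ independent copies $Y_1,\dots,Y_j$ of $Y$
that is affine in each variable and in which $Y_1\cdots Y_j$ has
coefficient~1.  We claim that $\mathbb E|f|^{-1/4}\le M^j$.  Indeed,
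write $f=Y_jf_1+f_0$, where $f_1$ is a polynomial of the same kind in
$j-1$ variables.  By \eqref{6.1}, the expectation of $|f|^{-1/4}$ over
$Y_j$ is at most $M|f_1|^{-1/4}$, and the claim follows by induction.

We may generate the $X_i$ by tossing independent coins, drawing from
$\lambda$ with probability $\epsilon$ and from the normalization of
$\mu-\epsilon\lambda$ otherwise.  Since $r=o(n)$, at least $r$ of the
first $n$ draws come from $\lambda$, except with probability at most
$e^{-cn}$ for some $c>0$ and all large $n$.  The quotient
\[
   Q_n(z)=\frac{P_n^{(r)}(z)}{r!\,P_n(z)}
\]
is the $r$th elementary symmetric function of the numbers $1/(z-X_i)$.
Condition on the coins and on all the draws except the first $r$ from
$\lambda$.  Our claim and Markov's inequality then give
\[
   \mathbb P\bigl(|Q_n(z)|\le e^{-\delta n}\bigr)
      \le M^re^{-\delta n/4}+e^{-cn}
\]
for every $\delta>0$ and all large $n$.  These probabilities are
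summable.  By the Borel--Cantelli lemma and Fubini's theorem, almost
surely $\liminf\frac1n\log|Q_n(z)|\ge0$ for almost every $z$.

In the notation of Proposition~\ref{prop8}, we have
$\frac1n\log|Q_n|=v_n-u_n$.  Hence, almost surely, every pair of limits
in that proposition satisfies $v\ge u$, and so $v=u$.  Every
subsequential limit of $\mu_{P_n^{(r)}}$ is therefore $\mu$.
\end{proof}

\end{document}
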